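\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Vertical Tangents in the Elastic Flow with Obstacles]{The $L^2$ Elastic Flow of Graphs with Obstacles:\\ Blow-Up, Sharp Thresholds and Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-gradient flow of Euler's elastic energy for graphs above an obstacle, without smallness assumptions. We prove that smooth solutions can form a vertical tangent in finite time, and for every obstacle we identify the exact energy level above which this happens. For Lipschitz obstacles we continue every solution for all times as a flow of graphs with vertical parts.
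\end{abstract}
\maketitle

\section{Introduction}

An obstacle problem asks for the minimizers of an energy among the functions that lie above a given function $\psi$. Its parabolic version asks for the steepest descent of the energy within this class. Our energy is the elastic energy of graphs with fixed ends,
\[
\E(u):=\int_0^1\frac{u''^2}{(1+u'^2)^{5/2}}\dd x=\int_0^1\big(G(u')'\big)^2\dd x,\qquad G(p):=\int_0^p\frac{\mathrm{d}q}{(1+q^2)^{5/4}},
\]
defined on $H:=W^{2,2}(0,1)\cap W^{1,2}_0(0,1)$. The admissible set is $C_\psi:=\{u\in H:u\geq\psi\}$. The function $G$ maps $\R$ onto a bounded interval $(-\frac{c_0}2,\frac{c_0}2)$, so the energy controls the slope only as long as it is small. Because of this, minimizers in $C_\psi$ can fail to exist for large obstacles, see \cite{DD,Mue19}.

M\"uller \cite{Mue20} constructed a gradient flow of $\E$ in $C_\psi$ for all times, using the metric of $H$. He left open the construction of the $L^2$-gradient flow, a question he traces to Novaga and Okabe \cite{NO}. This flow is governed by the flow variational inequality
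\begin{equation}\label{eq:FVI}\tag{FVI}
(\dot u(t),v-u(t))_{L^2}+D\E(u(t))(v-u(t))\geq0\qquad\forall v\in C_\psi .
\end{equation}
Okabe and Yoshizawa \cite{OY} showed that it is well posed for short times. Global existence is known if $\E(u_0)<c_0^2/4$, see \cite{Mue21,OY}, and for symmetric data of small energy above cone obstacles, see \cite{Y21}. In these results the energy bounds the slope. To our knowledge it was not known, even without an obstacle, whether the slope can become infinite in finite time, and no global solution was available for large data.

We settle both questions. Our main results are the following.
\begin{itemize}
\item Theorem \ref{thm:blowup}: there are smooth solutions that form a vertical tangent in finite time. Hence there is in general no global $L^2$-gradient flow in $C_\psi$.
\item Theorem \ref{thm:threshold}: let $E_\psi$ be the least energy level that admissible functions with unbounded slopes can approach. All flows with $\E(u_0)\le E_\psi$ are global, and blow-up occurs at energies arbitrarily close to $E_\psi$. This holds for every obstacle. In the symmetric class the threshold is exactly $c_0^2$.
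\item Theorem \ref{thm:weak}: for every Lipschitz obstacle and every $u_0\in C_\psi$ there is a global solution of \eqref{eq:FVI} in a class of graphs with vertical parts. It dissipates energy and agrees with the strong flow as long as the latter exists.
\end{itemize}

Let us explain why the blow-up is delicate. Away from the obstacle, the normal velocity of our flow is that of the geometric elastic flow multiplied by $(1+u'^2)^{-1/2}$. (For the geometric flow with an obstacle see \cite{Y25}.) The geometric flow passes through vertical tangents smoothly, and Miura and Rupp \cite{MR} used a perturbation of a curve with a vertical tangent to show that an energy threshold for its graphicality is optimal. Our flow degenerates at such a tangent. There $h=1/u'$, as a function of the height, solves to leading order the thin-film equation $\dot h+2(hh''')'=0$, and blow-up of the slope means that $h$ touches zero. Touchdown for this equation was studied numerically and formally in \cite{ABB,Ber}. Hilder and Jansen \cite{HJ} recently proved touchdown for the mobilities $h^n$, $0<n<1$, by a modulation argument whose separation of scales fails at our exponent $n=1$.

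We use a continuity argument in the initial datum instead. Let $\tau(t)=1/u'(t,0)$. We choose a one-parameter family of data for which the linearized equation predicts that $\tau$ is positive at two fixed times, but negative in between for the last member of the family. The linearization is only justified if $\dot\tau\log\tau$ is small. However, as long as the solution exists, $\tau$ is a positive function with a controlled second derivative, so $\dot\tau$ is small wherever $\tau$ is small. Inequalities of this kind go back to Glaeser \cite{Gl} and to Lions and Villani \cite{LV}. They let us close an energy estimate for the second time derivative without any lower bound for $\tau$ between the two times. The linear prediction must therefore hold along the whole family unless some member blows up. We do not show that blow-up occurs for an open set of data, nor that the continuation is unique after the singular time.

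Section \ref{sec:notion} contains the local theory. In Section \ref{sec:blowup} we prove the blow-up result, and in Section \ref{sec:threshold} we deduce the sharp thresholds. Section \ref{sec:weak} constructs the global continuation. Two standard arguments are deferred to the appendix.

\section{The Notion of $L^2$ Obstacle Flows}\label{sec:notion}

Dots denote time derivatives and primes denote space derivatives. We write $\|\cdot\|_q$ for the $L^q$-norm and set $\|u\|_H:=\|u''\|_2$. A function is called symmetric if $u=u(1-\cdot)$.

\begin{ass}[Assumption on the Obstacle]
Throughout the article $\psi\in C^0([0,1])$ and $\psi(0),\psi(1)<0$.
\end{ass}

For $\varepsilon\in[0,1]$ we put $G_\varepsilon(p):=G(p)+\varepsilon p$ and $\E_\varepsilon(u):=\int_0^1(G_\varepsilon(u')')^2\dd x$. Thus $\E_0=\E$. Positive values of $\varepsilon$ are used only in Section \ref{sec:weak}.

\begin{definition}[Strong Flow]
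A \emph{strong flow} of $\E_\varepsilon$ on $[0,T)$ is a curve $u:[0,T)\to C_\psi$ that lies in $L^\infty((0,T'),H)\cap W^{1,2}((0,T'),L^2)$ for all $T'<T$ and satisfies \eqref{eq:FVI}, with $\E_\varepsilon$ in place of $\E$, for almost every $t$.
\end{definition}

For $\varepsilon=0$, existence and uniqueness in the next statement are due to \cite{OY}.

\begin{prop}[Local Theory, Proof in Appendix \ref{sec:app}]\label{prop:local}
For each $u_0\in C_\psi$ there is a unique maximal strong flow $u:[0,\Tm)\to C_\psi$ of $\E_\varepsilon$ with $u(0)=u_0$. It satisfies
\begin{equation}\label{eq:EI}
\E_\varepsilon(u(t))+\int_0^t\|\dot u\|_2^2=\E_\varepsilon(u_0).
\end{equation}
If $\Tm<\infty$, then $\varepsilon=0$ and $\|u'(t)\|_\infty\to\infty$ as $t\uparrow\Tm$.
\end{prop}

Let $\mathcal S\subset H$ be the space of functions whose odd $2$-periodic extension is smooth. For $u\in\mathcal S$ one has $D\E(u)\varphi=-2\int_0^1G'(u')G(u')''\varphi'\dd x$, so the flow without obstacle reads
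\begin{equation}\label{eq:PDE}
\dot u+\big(2G'(u')\,G(u')''\big)'=0 .
\end{equation}
This is a quasilinear parabolic equation on $\R/2\mathbb Z$. For smooth data it has a unique maximal smooth solution. If this solution exists on a compact time interval, then so do the solutions with nearby data, and they depend continuously on the data in $C^\infty$, see \cite{MM}. By uniqueness, the space $\mathcal S$ and symmetry are preserved. A smooth solution is the strong flow as long as it stays above $\psi$.

\begin{lemma}[Persistence of Smoothness, Proof in Appendix \ref{sec:app}]\label{lem:smooth}
A smooth solution of \eqref{eq:PDE} in $\mathcal S$ on $[0,T)$, $T<\infty$, with bounded slope extends smoothly beyond $T$.
\end{lemma}

\section{Formation of Vertical Tangents}\label{sec:blowup}

\subsection{Coordinates near a Vertical Profile}

\begin{definition}[Vertical Profile]\label{def:profile}
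A \emph{vertical profile} is a function $u_*\in C^0([0,1])\cap C^\infty(0,1)$ with $u_*(0)=u_*(1)=0$ such that $G(u_*'(x))=\frac{c_0}2-\beta x$ near $x=0$ for some $\beta>0$, and such that either
\begin{center}
(a) $u_*$ is affine near $x=1$, \qquad or \qquad (b) $u_*$ is symmetric.
\end{center}
We set $\E(u_*):=\int_0^1(G(u_*')')^2\dd x$.
\end{definition}

Fix a vertical profile. Let $X_*$ be its inverse function near $0$ and put $h_*:=X_*'$. Differentiating $G(1/h_*)=\frac{c_0}2-\beta X_*$ gives $(\sqrt{h_*})'=\frac\beta2(1+h_*^2)^{5/4}$. Hence $X_*$ extends to a smooth odd function, and
\[
h_*(s)=as^2+O(s^4),\qquad a:=\beta^2/4 .
\]
Fix a small $s_0\in(0,1)$ with $|h_*(s)-as^2|\le as^2/8$ on $[0,s_0]$.

Let $x_1:=1$ in case (a) and $x_1:=\frac12$ in case (b). In case (b) we consider only symmetric solutions. Choose a smooth regular parametrization $\gamma_*:[0,\ell]\to\R^2$ of the graph of $u_*$ over $[0,x_1]$ and a smooth transversal vector field $\nu$ along it, such that
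\[
\gamma_*(s)=(X_*(s),s),\quad\nu=(1,0)\qquad\text{on }[0,s_0],
\]
and such that near $s=\ell$ the first component of $\gamma_*$ is $x_1+s-\ell$ and $\nu=(0,-1)$. Nearby graphs have the form $\gamma=\gamma_*+z\nu$, where $z$ belongs to
\[
\mathcal X:=\{z\in W^{2,2}(0,\ell):z(0)=0,\text{ and }z(\ell)=0\text{ in case (a)},\ z'(\ell)=0\text{ in case (b)}\}.
\]
In this section $\|\cdot\|$ is the norm of $W^{2,2}(0,\ell)$.

The elastic energy of $\gamma$ has the form $\W(z)=\int_0^\ell\alpha_1(z''+\alpha_2)^2\dd s$, where $\alpha_1>0$ and $\alpha_2$ are smooth functions of $(s,z,z')$. Fix $\eta>0$ so small that these coordinates are valid for $\|z\|\le2\eta$. On this ball $\W$ is smooth, with bounded derivatives up to order three. The lower order terms in $D^2\W(z)[\varphi,\varphi]$ are bounded by $C\|\varphi\|\|\varphi\|_{C^1}$. Interpolation therefore gives $c_1>0$ with
\begin{equation}\label{eq:garding}
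D^2\W(z)[\varphi,\varphi]\geq c_1\|\varphi\|^2-C\|\varphi\|_2^2 .
\end{equation}

Suppose that $\gamma=(\gamma_1,\gamma_2)$ describes the graphs of a smooth solution of \eqref{eq:PDE}. A variation $\varphi$ of $z$ corresponds to the variation $\varphi\det(\gamma',\nu)/\gamma_1'$ of $u$, and $\mathrm dx=\gamma_1'\dd s$. So the gradient flow equation becomes
\begin{equation}\label{eq:weakz}
\int_0^\ell\frac{\dot z\varphi}{m}\dd s+D\W(z)\varphi=0\quad\forall\varphi\in\mathcal X,\qquad m:=\frac{\gamma_1'}{\det(\gamma',\nu)^2}>0 .
\end{equation}
Here $m$ is a smooth function of $(s,z,z')$. After decreasing $\eta$, it is bounded away from zero on $[s_0,\ell]$. We write
\[
Y:=\dot z,\qquad Z:=\ddot z,\qquad A:=\Big(\int_0^\ell\frac{Z^2}m\dd s\Big)^{1/2},\qquad B:=\|Z\|,\qquad\tau(t):=z'(t,0)=\frac1{u'(t,0)} .
\]
On $[0,s_0]$ the function $X_*+z$ is the inverse of $u$, so it is smooth and odd in $s$. There $m$ equals the even function $h:=h_*+z'$, and the energy density is $(G(h)')^2$. Thus
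\begin{equation}\label{eq:Q}
\frac Yh+Q'=0,\qquad Q:=2G'(h)\,G(h)''\qquad\text{on }[0,s_0].
\end{equation}

\subsection{The Linear Model and the Initial Data}

The leading part of the linearization of \eqref{eq:Q} at $h=as^2$ is $\dot V+2a\sigma^2V''''=0$ on the half-line $\sigma>0$. Let
\[
\mathcal H:=L^2\big((0,\infty),\tfrac{\mathrm d\sigma}{a\sigma^2}\big),\qquad\mathcal V:=\{V\in\mathcal H:V''\in L^2(0,\infty)\},
\]
and let $L\geq0$ be the self-adjoint operator in $\mathcal H$ of the closed form $2\int_0^\infty V''\varphi''\dd\sigma$ on $\mathcal V$. Elements of $\mathcal V$ vanish at $0$, and $V\mapsto V'(0)$ is continuous on $\mathcal V$. Let $\mathcal D$ consist of the restrictions of odd functions in $C_0^\infty(\R)$. Cutting off and mollifying the odd extension shows that $\mathcal D$ is dense in $\mathcal V$. For $V\in\mathcal D$ we have $LV=2a\sigma^2V''''\in\mathcal D$.

\begin{lemma}[A Family of Linear Solutions]\label{lem:model}
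There are $V_0,W\in\mathcal D$ and $0<t_1<t_2$ such that, with $V_\lambda:=V_0+\lambda W$ and $\theta_\lambda(t):=(e^{-tL}V_\lambda)'(0)$ for $\lambda\in[0,1]$,
\[
\theta_\lambda(0)=2,\qquad\theta_\lambda(t_2)\geq1,\qquad\theta_0\geq1\text{ on }[0,t_2],\qquad\theta_1(t_1)=-1 .
\]
\end{lemma}

\begin{proof}
Take $V_0\in\mathcal D$ with $V_0'(0)=2$. By continuity $\theta_0\geq1$ on some interval $[0,t_2]$. Put $t_1:=t_2/2$. For $i=1,2$ let $g_i\in\mathcal H$ represent the bounded functional $V\mapsto(e^{-t_iL}V)'(0)$. Then $g_i\neq0$ and $g_2=e^{-t_1L}g_1$. If $g_1$ and $g_2$ were linearly dependent, $g_1$ would be an eigenvector of $L$.

But $L$ has no eigenvalues. Zero is excluded since $\mathcal H$ contains no nonzero affine function. The dilation $V\mapsto V(k\,\cdot)$ multiplies eigenvalues by $k^2$, so one positive eigenvalue would produce uncountably many, contradicting separability.

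Since $C_0^\infty(0,\infty)$ is dense in $\mathcal H$, it therefore contains a function $W$ with $(W,g_2)_{\mathcal H}=0$ and $(W,g_1)_{\mathcal H}=-1-\theta_0(t_1)$.
\end{proof}

For small $r>0$ and $\lambda\in[0,1]$ we take the initial datum
\begin{equation}\label{eq:data}
z(0,s):=r^{7/2}V_\lambda(s/r).
\end{equation}

\begin{lemma}[Bounds at the Initial Time]\label{lem:initial}
For small $r$, \eqref{eq:data} describes the graph of a function $u_0^{r,\lambda}\in\mathcal S$. There is $C_0$, independent of $r$ and $\lambda$, such that the smooth solution with this datum satisfies at $t=0$
\[
|h-\tau-h_*|\le C_0r^{1/2}s^2\ \text{ on }[0,s_0],\qquad\|z\|\le C_0r^2,\qquad\|Y\|\le C_0,\qquad A\le C_0r^{-1}.
\]
Moreover $r^{-3/2}Y(0,r\,\cdot)\to-LV_\lambda$ in $C^2_{loc}([0,\infty))$ as $r\to0$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
We have $\tau=2r^{5/2}$, and the first bound holds because $V_\lambda'$ is even. It implies $h\geq\tau+as^2/2$, so the curve is the graph of a function in $\mathcal S$. The second bound follows by scaling.

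Let $[0,R]$ be any interval containing the supports of $V_0$ and $W$. In the variable $\sigma=s/r$, with errors measured in any $C^k([0,R])$,
\[
r^{-2}h=a\sigma^2+r^{1/2}V_\lambda'(\sigma)+O(r^2),\qquad Q=4a+2r^{1/2}V_\lambda'''(\sigma)+O(r^2).
\]
By \eqref{eq:Q} we get $Y=-h\,\partial_sQ=r^{3/2}(-LV_\lambda+O(r^{1/2}))$. Hence $\dot h=O(r^{1/2})$, $\dot Q=O(r^{-3/2})$ and $Z=-\dot h\,\partial_sQ-h\,\partial_s\dot Q=O(r^{-1/2})$. Since $Z$ is odd, $|Z|\le Cr^{-3/2}s$ on $[0,Rr]$. On $[Rr,\ell]$ the functions $Y$ and $Z$ agree with fixed smooth functions on $[0,\ell]$ that vanish at $0$, namely those computed from $z=0$. The remaining claims follow.
\end{proof}

\subsection{Estimates for Controlled Solutions}

We set $\rho:=(\tau+as^2)^{1/2}$ and $\theta(t):=r^{-5/2}\tau(r^2t)$.

\begin{definition}[Controlled Parameters]\label{def:control}
Let $K\geq1$. A triple $(r,\lambda,T)$ with $T\in[0,t_2]$ is \emph{$K$-controlled} if the smooth solution with datum $u_0^{r,\lambda}$ exists on $I:=[0,r^2T]$, is described there by a function $z$ with $\|z\|\le\eta$, and satisfies
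\begin{enumerate}
\item $\sup_IA^2+\int_IB^2\dd t\le K^2r^{-2}$,
\item $\frac12\rho^2\le h\le2\rho^2$ on $I\times[0,s_0]$,
\item $\theta(T)\geq\frac12$.
\end{enumerate}
\end{definition}

In the interior of $I$ we know nothing about the size of $\tau$ from below, except that it is positive. Throughout this subsection $(r,\lambda,T)$ is $K$-controlled, $r$ is small depending on $K$, and $\delta\in(0,s_0]$ is an auxiliary parameter. The constants in $\lesssim$ may depend on $K$, but not on $r,\lambda,T,\delta$. By $o(1)$ we denote quantities that tend to zero as $r\to0$ for fixed $K$ and $\delta$, uniformly in all other variables.

\begin{lemma}[Consequences of Positivity]\label{lem:pos}
Put $b:=|\ddot\tau|$ and $g:=|\dot\tau|/\sqrt\tau$. Then $\|Y\|\lesssim1$, $\|z\|\lesssim r^2$, and
\begin{gather}
|\dot\theta|^3\lesssim\theta\lesssim1,\qquad|\dot\tau|\log\tfrac1\tau=o(1),\label{eq:glaeser}\\
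\int_Ib^2\dd t\lesssim r^{-1},\qquad\int_I(g^5+gb^2)\dd t\lesssim r^{-7/4}.\label{eq:timeint}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int_IB\lesssim1$. The bounds for $Y$ and $z$ follow from Lemma \ref{lem:initial} by integration in time. In particular $\sqrt\tau\lesssim r$. Since $m\gtrsim s^2$ and $|Z|\lesssim sB$, we also have $A\lesssim B$.

Next, $|Z(s)-\ddot\tau s|\le s^{3/2}B$. For $\sqrt\tau\le d\le s_0$ this and property (2) give
\[
b^2d^3\lesssim\int_0^dZ^2\dd s+d^4B^2\lesssim d^2A^2+d^4B^2 .
\]
If $B\neq0$ we choose $d=\max\{\sqrt\tau,cA/B\}$, with $c$ so small that $d\le s_0$. In any case we find
\begin{equation}\label{eq:trace}
b^2\lesssim AB+\sqrt\tau B^2 .
\end{equation}
Hence $\int_Ib^2\lesssim r^{-1}$, which means $\int_0^T\ddot\theta^2\lesssim1$. As $\theta(0)=2$ and $|\dot\theta(0)|\lesssim1$, the function $\theta$ is bounded in $C^{1,1/2}([0,T])$. In particular $|\dot\tau|\lesssim r^{1/2}$.

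Fix $t$ with $v:=|\dot\theta(t)|>0$. Within distance $cv^2$ of $t$ the derivative $\dot\theta$ keeps its sign and has modulus at least $v/2$. Move from $t$ in the direction in which $\theta$ decreases. If an endpoint of $[0,T]$ is reached within this distance, then $\theta(t)\geq\frac12\gtrsim v^3$. Otherwise the positivity of $\theta$ forces $\theta(t)\geq cv^3/2$. This proves the first part of \eqref{eq:glaeser}. The second part follows, since
\[
|\dot\tau|\log\tfrac1\tau\lesssim r^{1/2}\theta^{1/3}\big(\log\tfrac1r+|\log\theta|\big).
\]

Finally we use the identity $\frac{\mathrm d}{\mathrm dt}(\dot\tau g^3)=4\ddot\tau g^3-\frac32g^5$. At both endpoints of $I$ we have $\tau\gtrsim r^{5/2}$ and thus $|\dot\tau|g^3\lesssim r^{-7/4}$. Writing $bg^3=(gb^2)^{1/2}g^{5/2}$ and using Young's inequality, we obtain
\[
\int_Ig^5\lesssim r^{-7/4}+\int_Igb^2 .
\]
By \eqref{eq:trace} and H\"older's inequality,
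\[
\int_Igb^2\lesssim\int_I(gAB+|\dot\tau|B^2)\lesssim r^{-2}\|g\|_{L^2(I)}+r^{-3/2}\lesssim r^{-7/5}\|g\|_{L^5(I)}+r^{-3/2}.
\]
Together these give $\|g\|_{L^5(I)}\lesssim r^{-7/20}$, and \eqref{eq:timeint} follows.
\end{proof}

\begin{lemma}[Shape near the Endpoint]\label{lem:shape}
On $I\times[0,s_0]$ one has $|Q|\lesssim1$ and $|h-\tau|\lesssim s^2$. For small $r$ one has $\frac34\rho^2\le h\le\frac54\rho^2$ there.
\end{lemma}

\begin{proof}
From $\|Y\|\lesssim1$ we get $|Y|\lesssim|\dot\tau|s+s^{3/2}$. By \eqref{eq:Q} and \eqref{eq:glaeser},
\[
\int_0^\delta|Q'|\dd s\lesssim|\dot\tau|\log\tfrac1\tau+\delta^{1/2}=\delta^{1/2}+o(1).
\]
Let $0\le\chi\in C_0^\infty(0,\delta)$ have integral one. The average
\begin{equation}\label{eq:average}
\int Q\chi\dd s=-2\int G(h)'\,(G'(h)\chi)'\dd s
\end{equation}
is a smooth function of $z\in\mathcal X$, and its value at $z=0$ is $4a+O(\delta^2)$. Therefore $|Q-4a|\lesssim\delta^{1/2}+o(1)$ on $[0,\delta]$. We integrate $G(h)''=Q/(2G'(h))$ twice, using $h'(t,0)=0$ and $G'(h)=1+O(h^2)$. This gives
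\[
|h-\tau-as^2|\lesssim(\delta^{1/2}+o(1))s^2\qquad\text{on }[0,\delta].
\]
The choice $\delta=s_0$ proves the first two claims. A small fixed $\delta$ proves the last claim on $[0,\delta]$. On $[\delta,s_0]$ it follows from $h=h_*+o(1)$, $\tau=o(1)$ and the choice of $s_0$.
\end{proof}

\begin{lemma}[Regularity of the Velocity]\label{lem:velocity}
At each time in $I$, the function $\omega(s):=\sup_{[0,s]}|Y'-\dot\tau|$ satisfies
\[
\omega(s)\lesssim\min\big\{s^{1/2},\ r^{-1}s^{3/2}+|\dot\tau|gs\big\}\qquad\text{on }[0,s_0].
\]
\end{lemma}

\begin{proof}
The bound by $s^{1/2}$ follows from $\|Y\|\lesssim1$. The number $\Theta:=\sup_{(0,s_0]}\omega(s)/s$ is finite by smoothness, and $\omega^2\lesssim\Theta s^{3/2}$. Differentiating \eqref{eq:Q} in time, we find
\[
|\dot Q'|=\Big|\frac Zh-\frac{YY'}{h^2}\Big|\lesssim\frac{|Z|}{\rho^2}+\frac{s(\dot\tau^2+\Theta s^{3/2})}{\rho^4}.
\]
For a fixed $\chi$ supported in $(s_0/2,s_0)$, formula \eqref{eq:average} shows $|\int\dot Q\chi|\lesssim\|Y\|\lesssim1$. We integrate the last display over $(s/2,s_0)$ and apply the Cauchy--Schwarz inequality to its first term. Since $A\lesssim r^{-1}$, this yields
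\[
|\dot Q(s)|\lesssim(r^{-1}+\Theta)s^{-1/2}+\dot\tau^2\rho^{-2}.
\]
The even function $k:=\partial_tG(h)=G'(h)Y'$ satisfies $2G'(h)k''=\dot Q-\frac{G''(h)}{G'(h)}Y'Q$. By Lemma \ref{lem:shape}, $k''$ obeys the same bound as $\dot Q$. We integrate twice and use $\int_0^\infty\rho^{-2}\dd s\lesssim\tau^{-1/2}$ and $|h-\tau|\lesssim s^2$. The result is
\begin{equation}\label{eq:omega}
\omega(s)\lesssim(r^{-1}+\Theta)s^{3/2}+|\dot\tau|gs .
\end{equation}
To estimate $\Theta$, use \eqref{eq:omega} for $s\le s_1$ and $\omega\lesssim s^{1/2}$ for $s\geq s_1$. If the constant $s_1$ is small enough, the term containing $\Theta$ can be absorbed, so $\Theta\lesssim r^{-1}+|\dot\tau|g$. Inserting this into \eqref{eq:omega} proves the claim.
\end{proof}

\begin{prop}[Estimate for the Second Time Derivative]\label{prop:energy}
There is $K\geq C_0$ such that every $K$-controlled triple with sufficiently small $r$ satisfies
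\[
\sup_IA^2+\int_IB^2\dd t\le\tfrac12K^2r^{-2}.
\]
\end{prop}

\begin{proof}
Put $M:=1/m$. We differentiate \eqref{eq:weakz} twice in time and then choose $\varphi=Z$. This gives
\begin{equation}\label{eq:energyZ}
\frac12\frac{\mathrm d}{\mathrm dt}A^2+D^2\W(z)[Z,Z]=-D^3\W(z)[Y,Y,Z]-\int_0^\ell N\dd s,\qquad N:=\tfrac32\dot MZ^2+\ddot MYZ .
\end{equation}
The term with $D^3\W$ is $\lesssim B$, and the error in \eqref{eq:garding} is $\lesssim A^2$. Their integrals over $I$ are $\lesssim1$. On $[\delta,\ell]$ the function $m$ is bounded below, so $|\dot M|\le C_{K,\delta}$ and $|\ddot M|\le C_{K,\delta}(1+B)$. Hence
\[
\int_I\int_\delta^\ell|N|\le C_{K,\delta}\int_IA(1+A+B)\le C_{K,\delta}\,r^{-1}.
\]

On $[0,\delta]$ we have $\dot M=-Y'/h^2$ and $\ddot M=-Z'/h^2+2Y'^2/h^3$. Put $q:=|\dot\tau|+\omega$ and $\zeta:=b+s^{1/2}B$. Then $|Y'|\le q$, $|Y|\le sq$, $|Z'|\le\zeta$ and $|Z|\le s\zeta$. Consequently
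\[
|N|\lesssim\frac{q\zeta^2}{\rho^2}+\frac{q^3\zeta}{\rho^4}\lesssim\frac{qs}{\rho^2}B^2+\frac q{\rho^2}b^2+\frac{q^5}{\rho^6}.
\]
By Lemma \ref{lem:velocity} we have both $q\lesssim|\dot\tau|+s^{1/2}$ and $q\lesssim|\dot\tau|+\min\{s^{1/2},r^{-1}s^{3/2}\}+|\dot\tau|gs$. With \eqref{eq:glaeser} we conclude that
\begin{align*}
\int_0^\delta\frac{qs}{\rho^2}\dd s&\lesssim|\dot\tau|\log\tfrac1\tau+\delta^{1/2}=\delta^{1/2}+o(1),\\
\int_0^\delta\frac q{\rho^2}\dd s&\lesssim g+r^{-1/2}+g|\dot\tau|\log\tfrac1\tau\lesssim g+r^{-1/2},\\
\int_0^\delta\frac{q^5}{\rho^6}\dd s&\lesssim g^5+r^{-5/2}+g^5|\dot\tau|^5\log\tfrac1\tau\lesssim g^5+r^{-5/2}.
\end{align*}
Now \eqref{eq:timeint} gives $\int_I\int_0^\delta|N|\lesssim(\delta^{1/2}+o(1))r^{-2}+r^{-7/4}$. Integrating \eqref{eq:energyZ} and using Lemma \ref{lem:initial}, we arrive at
\[
\sup_IA^2+\int_IB^2\le\Big(\big(1+\tfrac1{2c_1}\big)C_0^2+C_K\delta^{1/2}+o(1)\Big)r^{-2}.
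\]
Neither $c_1$ nor $C_0$ depends on $K$. We first choose $K\geq1$ with $K^2\geq4(1+\frac1{2c_1})C_0^2$, then $\delta$ small, and then $r$ small.
\end{proof}

From now on $K$ is fixed as in Proposition \ref{prop:energy}.

\begin{prop}[The Linear Limit]\label{prop:limit}
For $K$-controlled triples, $\sup_{[0,T]}|\theta-\theta_\lambda|=o(1)$.
\end{prop}

\begin{proof}
Consider controlled triples with $r_n\to0$, $\lambda_n\to\lambda$ and $T_n\to T$. By \eqref{eq:glaeser} the functions $\theta$ are uniformly Lipschitz, and $\theta(0)=\theta_\lambda(0)$. So it suffices to show that, for each $0<T'<T$, a subsequence converges to $\theta_\lambda$ uniformly on $[0,T']$. For $\sigma\le s_0/r_n$ set
\[
U_n(t,\sigma):=r_n^{-7/2}z(r_n^2t,r_n\sigma),\qquad h_n(t,\sigma):=r_n^{-2}h(r_n^2t,r_n\sigma).
\]
Definition \ref{def:control} gives $\sigma^2\lesssim h_n\lesssim r_n^{1/2}+\sigma^2$ and
\[
\sup_t\int\frac{\ddot U_n^2}{h_n}\dd\sigma+\int_0^{T'}\!\!\int(\ddot U_n'')^2\dd\sigma\dd t\le K^2 .
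\]
Moreover $U_n(0)=V_{\lambda_n}$, and $\dot U_n(0)\to-LV_\lambda$ in $C^2_{loc}$. Along a subsequence, $U_n$ therefore converges to some $U$, weakly in $W^{2,2}((0,T'),W^{2,2}(0,R))$ and strongly in $C^1([0,T'],C^1([0,R]))$, for every $R$. Lower semicontinuity gives $\ddot U\in L^2((0,T'),\mathcal V)$. Since $U(0)$ and $\dot U(0)$ lie in $\mathcal D$, we have $U\in C^1([0,T'],\mathcal V)$.

Testing the rescaled equation \eqref{eq:Q} with $\varphi\in\mathcal D$ yields
\[
\int\frac{\dot U_n\varphi}{h_n}\dd\sigma+2r_n^{-1/2}\int G'(r_n^2h_n)\,h_n'\,\big(G'(r_n^2h_n)\varphi'\big)'\dd\sigma=0 .
\]
In $W^{1,2}(0,R)$ we have $h_n=a\sigma^2+r_n^{1/2}U_n'+O(r_n^2)$ and $G'(r_n^2h_n)=1+O(r_n^4)$. Also $\int_0^\infty\sigma\varphi''\dd\sigma=0$. The first integrand is bounded, because $|\dot U_n\varphi|\le C\sigma^2$. In the limit we find
\[
(\dot U,\varphi)_{\mathcal H}+2\int_0^\infty U''\varphi''\dd\sigma=0 .
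\]
By density this holds for all $\varphi\in\mathcal V$, so $U(t)=e^{-tL}V_\lambda$. Since $\theta=U_n'(\cdot,0)$, the claim follows.
\end{proof}

\subsection{Conclusion of the Blow-Up Proof}

\begin{theorem}[Finite-Time Blow-Up]\label{thm:blowup}
Let $u_*$ be a vertical profile with $u_*>\psi$ on $[0,1]$, and let $\epsilon>0$. Then there is $u_0\in\mathcal S\cap C_\psi$, symmetric in case (b), with $|\E(u_0)-\E(u_*)|<\epsilon$ and $\Tm<\epsilon$. On $[0,\Tm)$ its strong flow is smooth, does not touch the obstacle, and satisfies
\[
u'(t,0)\geq c\,(\Tm-t)^{-3/2}
\]
for some $c>0$. As $t\uparrow\Tm$ the graphs converge in $W^{2,2}$, as parametrized curves, to the graph of a function that is comparable to $x^{1/3}$ near $x=0$.
\end{theorem}

\begin{proof}
Fix $r$ so small that the preceding results apply and that controlled triples satisfy $\|z\|\le\eta/2$ and $|\theta-\theta_\lambda|\le\frac14$. Consider the path in the $(\lambda,T)$-plane that runs straight from $(0,0)$ to $(0,t_2)$ and then straight to $(1,t_2)$. By Lemma \ref{lem:model}, $\theta_\lambda(T)\geq1$ at all of its points.

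The initial point is controlled by Lemma \ref{lem:initial}. At a controlled point of the path, all inequalities in Definition \ref{def:control} are strict, by Lemma \ref{lem:shape} and Propositions \ref{prop:energy} and \ref{prop:limit}. By continuous dependence, the controlled points form an open subset of the path. The final point is not controlled, since otherwise $0<\theta(t_1)\le\theta_1(t_1)+\frac14<0$.

Hence there is a first point $(\lambda_*,T_*)$ that is not controlled. Let $u$ be the maximal smooth solution with datum $u_0:=u_0^{r,\lambda_*}$, and let $T_\infty$ be its lifespan. If $T_\infty>r^2T_*$, the inequalities of Definition \ref{def:control} pass to the limit from the earlier points of the path, and $(\lambda_*,T_*)$ is controlled after all. Thus $T_\infty\le r^2t_2$. The same limiting argument, on compact subintervals, shows that on $[0,T_\infty)$
\[
\|z\|\lesssim r^2,\qquad\|\dot z\|\lesssim1,\qquad\tfrac12\rho^2\le h\le2\rho^2,\qquad|\dot\tau|\le C_r\tau^{1/3}.
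\]
So $z(t)$ converges in $W^{2,2}$ as $t\uparrow T_\infty$. The limit of $\tau$ is zero, for otherwise the slope would stay bounded, contradicting Lemma \ref{lem:smooth}. Integrating the inequality for $\dot\tau$ gives $\tau(t)\le C(T_\infty-t)^{3/2}$. For the limit curve, $h$ is comparable to $s^2$, so $x$ is comparable to $s^3$.

For small $r$, the bound $\|z\|\lesssim r^2$ keeps all graphs strictly above $\psi$ and gives $|\E(u_0)-\E(u_*)|<\epsilon$. Hence $u$ is the strong flow, and $\Tm=T_\infty<\epsilon$.
\end{proof}

\begin{remark}
The singularity is not caused by the boundary. The odd periodic extension of $u$ is a smooth solution of \eqref{eq:PDE} on the circle whose slope blows up in finite time.
\end{remark}

\section{Application: The Sharp Energy Threshold}\label{sec:threshold}

\begin{definition}[Threshold Energy]
We set
\[
E_\psi:=\sup_{n\in\mathbb N}\ \inf\{\E(u):u\in C_\psi,\ \|u'\|_\infty\geq n\}.
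\]
\end{definition}

The Cauchy--Schwarz inequality gives $\operatorname{osc}G(u')\le\E(u)^{1/2}$, and $u'$ has a zero for each $u\in H$. This implies the standard estimates (cf.\ \cite{DD,Mue20})
\begin{equation}\label{eq:standard}
\E(u)\geq G(\|u'\|_\infty)^2,\qquad\text{and}\qquad\E(u)\geq4G(\|u'\|_\infty)^2\ \text{ if $u$ is symmetric}.
\end{equation}

\begin{lemma}[Vertical Profiles of Almost Least Energy]\label{lem:profiles}
Let $\epsilon>0$.
\begin{enumerate}
\item There is a symmetric vertical profile $u_*>\psi$ with $\E(u_*)<c_0^2+\epsilon$.
\item If $E_\psi<c_0^2$, then, possibly after replacing $\psi$ by $\psi(1-\cdot)$, there is a vertical profile $u_*>\psi$ with $\E(u_*)<E_\psi+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $G^{-1}(\frac{c_0}2-y)\le Cy^{-2/3}$ and $(G^{-1})'\geq1$.

(1) Fix a small $d>0$. For each small $\beta>0$ choose a smooth positive symmetric function $f<c_0+\epsilon/c_0$ with $\int_0^1f=c_0$ and $f=\beta$ on $[0,d]$. Put $w(x):=\frac{c_0}2-\int_0^xf$ and $u_*(x):=\int_0^xG^{-1}(w)$. This is a concave symmetric vertical profile with $\E(u_*)=\int f^2<c_0^2+\epsilon$. As $\beta\to0$ we have $u_*(d)\to\infty$. By concavity and $\psi(0),\psi(1)<0$, it follows that $u_*>\psi$ for small $\beta$.

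(2) We may assume $E':=E_\psi+\epsilon/2<c_0^2$. For large $n$ choose $u\in C_\psi$ with $\E(u)<E'$ and $\|u'\|_\infty>n$. Let $v(0)=0$ and let $v'$ be the nonincreasing rearrangement of $u'$. Then $v(1)=0$, $v\geq u$ and $\|v'\|_\infty=\|u'\|_\infty$. Monotone rearrangement commutes with $G$ and does not increase the Dirichlet integral \cite{Kaw}, so $\E(v)\le\E(u)$.

Add a small multiple of $x(1-x)$ to $v$, and then approximate $v''$ in $L^2$ by nonpositive test functions. In this way we may assume that $v\in H$ is smooth, concave and affine near both ends, with $v>\psi$, $\E(v)<E'$ and $\|v'\|_\infty>n$. After a reflection, $v'(0)>n$. Put $w:=G(v')$ and $e:=\frac{c_0}2-w(0)>0$, so that $e\to0$ as $n\to\infty$. For large $n$ we have $w\geq w(0)-\sqrt{E'}\geq-\frac{c_0}2+2\kappa$, where $\kappa>0$ does not depend on $n$.

Fix $\beta_0\in(0,\kappa)$ with $(\sqrt{E'}+2\beta_0)^2<E_\psi+\epsilon$, and take $n$ so large that $e<\beta_0/4$. Let $\chi$ be smooth with $0\le\chi'\le2$, $\chi(x)=x$ on $[0,\frac12]$ and $\chi=1$ near $x=1$. For $\beta\in[e,\beta_0]$ set
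\[
w_\beta:=w+e-\beta\chi,\qquad J(\beta):=\int_0^1G^{-1}(w_\beta)\dd x .
\]
The function $J$ is finite and continuous, and $J(e)\geq0$ because $w_e\geq w$. On the other hand, $w_{\beta_0}\le w$ on $[e/\beta_0,1]$ and $w_{\beta_0}\le w-\beta_0/4$ on $[\frac12,1]$. Since $v\geq0$, this gives
\[
J(\beta_0)\le C\int_0^{e/\beta_0}(\beta_0x)^{-2/3}\dd x-\frac{\beta_0}8,
\]
which is negative for large $n$. So $J(\beta)=0$ for some $\beta$, and $u_*(x):=\int_0^xG^{-1}(w_\beta)$ is a vertical profile of type (a). The difference $u_*-v$ vanishes at both ends, and its derivative has the sign of the nonincreasing function $e-\beta\chi$. Hence $u_*\geq v>\psi$. Finally $\E(u_*)^{1/2}\le\sqrt{E'}+2\beta_0$.
\end{proof}

\begin{theorem}[Sharp Threshold for Global Existence]\label{thm:threshold}
One has $c_0^2/4\le E_\psi\le c_0^2$, and the following holds.
\begin{enumerate}
\item If $u_0\in C_\psi$ and $\E(u_0)\le E_\psi$, then $\Tm=\infty$ and the strong flow is bounded in $H$.
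\item For each $\epsilon>0$ there is a smooth $u_0\in C_\psi$ with $\E(u_0)<E_\psi+\epsilon$ and $\Tm<\epsilon$.
\end{enumerate}
If $\psi$ is symmetric, both statements hold for symmetric data with $c_0^2$ in place of $E_\psi$.
\end{theorem}

\begin{proof}
Let $\E(u_0)\le E_\psi$. By \eqref{eq:EI}, the flow is either constant in time or satisfies $\E(u(t_0))<E_\psi$ for some $t_0<\Tm$. In the second case the definition of $E_\psi$ bounds the slope for $t\geq t_0$. Now (1) follows from Proposition \ref{prop:local}. If $\psi$ and $u_0$ are symmetric, then so is the flow by uniqueness, and the same argument works with $c_0^2$ because of \eqref{eq:standard}.

Lemma \ref{lem:profiles}(1) and Theorem \ref{thm:blowup} provide, for every obstacle, symmetric data with $\E(u_0)<c_0^2+\epsilon$ and $\Tm<\epsilon$. Together with (1) this shows $E_\psi\le c_0^2$. It also proves (2) in the symmetric class and in the case $E_\psi=c_0^2$. If $E_\psi<c_0^2$ we use Lemma \ref{lem:profiles}(2) instead, noting that the problem is invariant under reflecting $u$ and $\psi$ together. The bound $E_\psi\geq c_0^2/4$ follows from \eqref{eq:standard}.
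\end{proof}

\section{Continuation Beyond the Singular Time}\label{sec:weak}

In this section $\psi$ is Lipschitz continuous, with Lipschitz constant $P$.

\subsection{Flows of Graphs with Vertical Parts}

Classes like the following one appear in the relaxation of static problems, see \cite{DFLM,Mue19}.

\begin{definition}[Generalized Graph]
A function $u\in BV(\R)$ that vanishes outside $[0,1]$ is a \emph{generalized graph} if the decomposition $Du=p\dd x+D^su$ has two properties: $w:=G(p)$ lies in $W^{1,2}(0,1)$, and $(D^su)^\pm$ is concentrated on $\{x\in[0,1]:w(x)=\pm\frac{c_0}2\}$. We set $\E(u):=\int_0^1w'^2\dd x$.
\end{definition}

\begin{definition}[Weak Flow]\label{def:weak}
A \emph{weak flow} is a curve $u\in W^{1,2}_{loc}([0,\infty),L^2)$ of generalized graphs $u(t)\geq\psi$, with locally bounded energy and variation, such that the following holds.
\begin{enumerate}
\item (Regularity) The function $w$ is continuous on $[0,\infty)\times[0,1]$. On the relatively open set $\Omega:=\{|w|<\frac{c_0}2\}$, which has full measure, $w''\in L^2_{loc}(\Omega)$. The force $F:=2G'(p)w''$ satisfies $\int_0^T\!\int_0^1F^2/G'(p)<\infty$ for all $T$.
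\item (Navier Condition) The trace of $w'$ vanishes on $\Omega\cap\{x\in\{0,1\}\}$.
\item (Flow Variational Inequality) For almost every $t$,
\begin{equation}\label{eq:weakFVI}
(\dot u,v-u)_{L^2}-\int_0^1F\,(v'-p)\dd x\geq0\qquad\forall v\in C_\psi .
\end{equation}
\end{enumerate}
\end{definition}

The integral in \eqref{eq:weakFVI} exists since $G'(p)(1+p^2)\le1$. At times without vertical parts, \eqref{eq:weakFVI} is just \eqref{eq:FVI} after an integration by parts. The weighted bound for $F$ is the counterpart of the entropy estimates for thin films in \cite{BF,BBD}.

\subsection{Uniform Estimates}

\begin{lemma}[Bounds for the Force]\label{lem:force}
Let $\varepsilon\in(0,1]$, $u\in C_\psi$ and $f\in L^2(0,1)$. Assume that $\E_\varepsilon(u)+\|u\|_2\le\Lambda$ and
\[
(f,v-u)_{L^2}+D\E_\varepsilon(u)(v-u)\geq0\qquad\forall v\in C_\psi .
\]
Put $p:=u'$ and $w:=G_\varepsilon(p)$. Then $w\in W^{2,\infty}(0,1)$ and $w'(0)=w'(1)=0$. With $F:=2G_\varepsilon'(p)w''$ one has $D\E_\varepsilon(u)\varphi=-\int F\varphi'$ for $\varphi\in H$. Moreover, with $C=C(\psi,\Lambda)$ and for all $n\geq2$,
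\begin{gather}
\|p\|_1\le C,\qquad\|F\|_\infty^2+\int_0^1\frac{F^2}{G_\varepsilon'(p)}\dd x\le C(1+\|f\|_2)^2,\label{eq:force}\\
\int_{\{|p|>n\}}\big(|Fp|+w'^2\big)\dd x\le C(n^{-1/4}+\varepsilon^{1/6})(1+\|f\|_2).\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
We repeatedly use that $|G(p(x))-G(p(y))|\le(\Lambda|x-y|)^{1/2}$.

\emph{Step 1: The variation.} Divide $[0,1]$ into $j$ equal intervals, where $2\Lambda/j\le G(1)^2$. In each of them choose a point with $|u|\le\sqrt j\,\Lambda$, and add the points $0$ and $1$. Between two consecutive points, either $p$ has a zero and then $|p|\le1$, or $u$ is monotone. Hence $\|p\|_1\le C$.

\emph{Step 2: The equation.} There is a finite measure $\mu\geq0$, supported on the compact set $\{u=\psi\}\subset(0,1)$, such that $(f,\varphi)_{L^2}+D\E_\varepsilon(u)\varphi=\int\varphi\dd\mu$ for all $\varphi\in H$. Let $F\in BV(0,1)$ satisfy $F'=\mu-f$. Then
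\[
2\int_0^1w'\,(G_\varepsilon'(p)\phi)'\dd x=-\int_0^1F\phi\dd x
\]
for all $\phi\in W^{1,2}(0,1)$ of mean zero. After adding a constant to $F$, this holds for all $\phi\in W^{1,2}(0,1)$. Then $G_\varepsilon'(p)\phi$ also ranges over all of $W^{1,2}(0,1)$, and we obtain $2G_\varepsilon'(p)w''=F$ and $w'(0)=w'(1)=0$.

\emph{Step 3: Proof of \eqref{eq:force}.} At contact points $|p|\le P$. Hence there is $d=d(\psi,\Lambda)>0$ such that $|p|\le P+1$ within distance $d$ of any contact point. As $u(0)=u(1)=0$ and $\psi(0),\psi(1)<0$, we can decrease $d$ so that all contact points lie in $(d,1-d)$.

The function $F+\int_0^xf$ is nondecreasing, and it is constant on $[0,d]$ and on $[1-d,1]$. Suppose that $F(0)\le-2\|f\|_2$. Then $F\le F(0)/2$ on $[0,d]$. Since $G_\varepsilon'\le2$ and $w'(0)=0$, we get $w'(x)\le F(0)x/8$ there, and the energy bound implies $F(0)\geq-C$. The same argument bounds $F(1)$ from above. Therefore
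\[
\|F\|_\infty+\mu((0,1))\le C(1+\|f\|_2).
\]
Within distance $d$ of a contact point we have $|w''|\le C\|F\|_\infty$. With $\|w'\|_2\le C$ this gives $|w'|\le C(1+\|f\|_2)$ on the support of $\mu$. Now \eqref{eq:force} follows from
\[
\frac12\int_0^1\frac{F^2}{G_\varepsilon'(p)}\dd x=\int_0^1Fw''\dd x=\int_0^1fw'\dd x-\int w'\dd\mu .
\]

\emph{Step 4: Proof of \eqref{eq:tail}.} Write $D^2:=\int F^2/G_\varepsilon'(p)=4\int G_\varepsilon'(p)w''^2$. We have $\varepsilon\|p'\|_2\le C$ and $\|p\|_2^2\le C\|p\|_1^{4/3}\|p'\|_2^{2/3}$, so $\varepsilon\|p\|_2^2\le C\varepsilon^{1/3}$. Hence
\[
\int_{\{|p|>n\}}|Fp|\le D\Big(\int_{\{|p|>n\}}G_\varepsilon'(p)p^2\Big)^{1/2}\le CD(n^{-1/4}+\varepsilon^{1/6}).
\]
Next, $w'^2=(G'(p)+\varepsilon)p'w'$ with $p'w'\geq0$, and $\varepsilon\int p'w'=-\varepsilon\int pw''\le C\varepsilon^{1/6}D$. Let $\xi(p):=-p/(1+p^2)$. Since $\xi^2/G'\le1+|p|$, we have
\[
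\int_0^1\xi'(p)p'w'\dd x=-\int_0^1\xi(p)w''\dd x\le CD .
\]
The set $\{|p|\le2\}$ contributes at most $C$ in modulus to the left-hand side. Elsewhere $\xi'(p)\geq c|p|^{1/2}G'(p)$. Thus $\int_{\{|p|>n\}}G'(p)p'w'\le Cn^{-1/2}(1+D)$, which completes the proof.
\end{proof}

\begin{lemma}[Limits of Graphs]\label{lem:graphs}
Let $\varepsilon_j\to0$, and let $u_j\in H$ converge to $u$ in $L^2$, with $\E_{\varepsilon_j}(u_j)$ and $\|u_j'\|_1$ bounded. Then $u$ is a generalized graph, and $G_{\varepsilon_j}(u_j')\to w$ uniformly and weakly in $W^{1,2}(0,1)$.
\end{lemma}

\begin{proof}
A subsequence of $G_{\varepsilon_j}(u_j')$ converges in this sense to some $\tilde w$. Since $\varepsilon_ju_j'\to0$ in $L^1$, we have $|\tilde w|\le\frac{c_0}2$. On $\{|\tilde w|=\frac{c_0}2\}$ we have $|u_j'|\to\infty$, so this set is null by Fatou's lemma. On its complement $u_j'\to G^{-1}(\tilde w)$ locally uniformly. Hence $\tilde w=G(p)$ almost everywhere. This determines $\tilde w$, so the whole sequence converges. On the open set $\R\setminus\{\tilde w=\frac{c_0}2\}$ the functions $u_j'$, extended by zero, are locally uniformly bounded above. So $(D^su)^+$ vanishes there. The negative part is treated in the same way.
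\end{proof}

\subsection{Conclusion of the Existence Proof}

\begin{theorem}[Global Existence for All Data]\label{thm:weak}
Let $\psi$ be Lipschitz and $u_0\in C_\psi$.
\begin{enumerate}
\item There is a weak flow $u$ with $u(0)=u_0$ such that, for $s=0$ and for almost every $s>0$,
\[
\E(u(t))+\int_s^t\|\dot u\|_2^2\le\E(u(s))\qquad\forall t\geq s .
\]
\item Every weak flow starting at $u_0$ equals the strong flow on $[0,\Tm)$.
\item For the flow constructed in (1), every $L^2$-accumulation point of $u(t)$ as $t\to\infty$ is a stationary weak flow. If $\E(u_0)<c_0^2$, the orbit is precompact in $L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $u^\varepsilon$ be the global strong flow of $\E_\varepsilon$ starting at $u_0$, and fix $T>0$. By \eqref{eq:EI}, $\dot u^\varepsilon$ is bounded in $L^2((0,\infty),L^2)$. Lemma \ref{lem:force} applies for almost every $t\le T$, with $f=\dot u^\varepsilon(t)$ and a uniform $\Lambda$. In particular $u^\varepsilon(t)$ is bounded in $BV$. Along a sequence $\varepsilon\to0$, and for every $T$, we therefore have
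\[
u^\varepsilon\to u\ \text{ in }C([0,T],L^2),\qquad\dot u^\varepsilon\rightharpoonup\dot u\ \text{ and }\ F^\varepsilon\rightharpoonup F\ \text{ in }L^2((0,T)\times(0,1)).
\]
We apply Lemma \ref{lem:graphs} to $u^\varepsilon(t_\varepsilon)$ for arbitrary $t_\varepsilon\to t$. This shows that each $u(t)$ is a generalized graph, that $w$ is continuous, and that $w^\varepsilon\to w$ uniformly on $[0,T]\times[0,1]$.

On compact subsets of $\Omega$ we conclude that $p^\varepsilon\to p$ uniformly and $(w^\varepsilon)''\rightharpoonup w''=F/(2G'(p))$ in $L^2$. By interpolation, $(w^\varepsilon)'\to w'$ strongly in $L^2$ on such sets. The Navier condition is preserved, and so is the weighted bound in \eqref{eq:force}, by lower semicontinuity.

On the set where $t\le T$ and $|w|\geq G(n+1)$, we have $|p^\varepsilon|>n$ for small $\varepsilon$. So \eqref{eq:tail} improves the local convergences to
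\[
F^\varepsilon p^\varepsilon\rightharpoonup Fp\ \text{ in }L^1((0,T)\times(0,1)),\qquad(w^\varepsilon)'\to w'\ \text{ in }L^2((0,T)\times(0,1)).
\]
We can now pass to the limit in the inequality \eqref{eq:weakFVI} for $u^\varepsilon$, after multiplying it by a nonnegative test function of $t$ and integrating. Taking $v$ in a countable dense subset of $C_\psi$, we obtain \eqref{eq:weakFVI} for $u$.

Along a subsequence, $\E_\varepsilon(u^\varepsilon(s))\to\E(u(s))$ for almost every $s$, and this convergence also holds at $s=0$. The energy inequality follows from \eqref{eq:EI} by lower semicontinuity.

(2) Given a weak flow, let $T_1\in(0,\infty]$ be the first time at which $|w|$ attains the value $\frac{c_0}2$. On compact subintervals of $[0,T_1)$ there is no singular part and $p$ is bounded. So $u$ is a strong flow on $[0,T_1)$, and uniqueness applies there. If $T_1<\Tm$, continuity shows that $w(T_1)$ belongs to the strong flow. Then $|w(T_1)|<\frac{c_0}2$, a contradiction.

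(3) Let $t_j\to\infty$ and $u(t_j)\to u_\infty$ in $L^2$. Choose $\varepsilon_j\to0$ with $\|u^{\varepsilon_j}-u\|_2\le1/j$ on $[t_j,t_j+1]$. Since $\dot u\in L^2((0,\infty),L^2)$, the translates $u^{\varepsilon_j}(t_j+\cdot)$ converge on $[0,1]$ to the constant curve $u_\infty$. They satisfy all the estimates used in (1), so this constant curve is a weak flow.

Finally let $E:=\E(u_0)<c_0^2$. Since $\operatorname{osc}w(t)\le\sqrt E$, at each time either $w\le\sqrt E/2$ or $w\geq-\sqrt E/2$ on all of $[0,1]$. So one of the measures $(Du(t))^\pm$ has mass at most $G^{-1}(\sqrt E/2)$. They have equal mass, so the orbit is bounded in $BV$.
\end{proof}

\appendix
\section{Technical Proofs}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $\|u\|_H\le R$, direct differentiation and interpolation give
\[
D^2\E_\varepsilon(u)[\varphi,\varphi]\geq c_R\|\varphi''\|_2^2-C_R\|\varphi''\|_2\|\varphi'\|_\infty\geq-C_R'\|\varphi\|_2^2 .
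\]
Let $\mathcal J_R$ equal $\E_\varepsilon$ on $C_\psi\cap\{\|u\|_H\le R\}$ and $+\infty$ elsewhere on $L^2$. It is lower semicontinuous, and it becomes convex after adding a multiple of $\|u\|_2^2$. For such a functional and any $u_0$ in its domain, the inclusion $-\dot u\in\partial\mathcal J_R(u)$ has a unique global solution in $W^{1,2}_{loc}([0,\infty),L^2)$, and this solution satisfies the energy identity, see \cite[Theorem 3.6 and Proposition 3.12]{Brezis}. Where $\|u\|_H<R$, the inclusion is equivalent to \eqref{eq:FVI}. This proves uniqueness and \eqref{eq:EI} for strong flows.

If $\varepsilon>0$, then $\varepsilon^2\|u\|_H^2\le\E_\varepsilon(u_0)$, so the additional constraint is never active for large $R$. If $\varepsilon=0$, choose $R^2>\E(u_0)(1+(\|u_0'\|_\infty+1)^2)^{5/2}$. Interpolation gives $\|u'(t)-u_0'\|_\infty\le CR^{3/4}(t\,\E(u_0))^{1/8}$, and $\|u(t)\|_H<R$ as long as the right-hand side is at most $1$. So the existence time is bounded below in terms of upper bounds for $\E(u_0)$ and $\|u_0'\|_\infty$. The remaining claims follow.
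\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
The energy decreases, so $p=u'$ is bounded in $L^\infty\cap W^{1,2}$ on the circle. It solves $\dot p=-(2G'(p)^2p''+2G'(p)G''(p)p'^2)''$. For each $k\geq1$ this gives
\[
\frac{\mathrm d}{\mathrm dt}\|\partial^kp\|_2^2\le-c\|\partial^{k+2}p\|_2^2+C\|\partial^{k+2}p\|_2\sum\|\partial^{i_1}p\cdots\partial^{i_j}p\|_2,
\]
where the sum runs over $j\geq2$ and $i_1,\dots,i_j\geq1$ with $i_1+\dots+i_j=k+2$. We apply the Gagliardo--Nirenberg inequality between $\|p'\|_2$ and $\|\partial^{k+2}p\|_2$. Each product is then bounded in $L^2$ by $C\|\partial^{k+2}p\|_2^\vartheta$, where $\vartheta=\frac{2k+3-j}{2k+2}<1$. Hence the right-hand side is bounded above. All derivatives of $p$ stay bounded on $[0,T)$, and the solution extends.
\end{proof}

\end{document}
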